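\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem*{crit}{Delaygue's criterion}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vL}{\mathbf L}
\newcommand{\vo}{\mathbf 0}
\newcommand{\un}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

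\title[Criteria for the integrality of mirror maps]{Criteria for the integrality of mirror maps in several variables: arbitrary factorial ratios, single coordinates and single primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the integrality of the Taylor coefficients of the canonical coordinates $q_k(\vz)=z_k\exp(G_k(\vz)/F(\vz))$, $k=1,\dots,d$, attached to an arbitrary ratio of factorials of linear forms with nonnegative integer coefficients. Delaygue's criterion assumes that the ratio is integral and balanced, and it tests all the coordinates at all the primes at once. We remove both assumptions, and we settle the unbalanced case that he left open. For integral ratios, we give a necessary and sufficient condition for each coordinate separately, and we show that a coordinate which is $p$-integral for infinitely many primes $p$ is integral. For balanced ratios, we give a criterion of Landau type which decides, at each fixed prime $p$, whether all the mirror-type maps are $p$-integral. The proofs rest on a recursion for factorial ratios at real arguments and on a rigidity property of logarithmic hypergeometric series.
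\end{abstract}

\maketitle

\section{Introduction}

A mirror map in $d$ variables is the compositional inverse of a map $\vz\mapsto(q_1(\vz),\dots,q_d(\vz))$, where $q_k=z_k\exp(G_k/F)$ and where $F$ and $G_k$ are series of hypergeometric type. Suppose that the coefficients of $F$ are ratios of factorials of linear forms. Delaygue \cite{D2} found a necessary and sufficient condition for all the $q_k$ to have integral Taylor coefficients, under two assumptions: the ratios are integers, and the linear forms of the numerator have the same sum as those of the denominator.

Even under these assumptions, his criterion does not describe the individual coordinates or the individual primes. Consider for instance
\begin{equation}\label{example}
F(z_1,z_2)=\sum_{m,n\geq0}\frac{(5m)!}{m!^5}\binom{m+3n}{n}z_1^mz_2^n.
\end{equation}
Delaygue's condition fails here, so $q_1$ and $q_2$ are not both integral. We shall see that $q_1$ is integral all the same. In this article we remove the two assumptions, and we refine the criterion to one coordinate and to one prime.

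\subsection{Definition of mirror maps}

We use the multi-index notation of \cite{D2}. Thus $\vm^{(k)}$ is the $k$-th coordinate of $\vm$, $\vm\cdot\vn$ is the scalar product and $\un_k$ is the $k$-th unit vector. Inequalities, integer parts and fractional parts of vectors are taken coordinatewise. We put $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty[$. A power series is \emph{integral} if its coefficients lie in $\Z$, and \emph{$p$-integral} if they lie in $\Z_p$.

Throughout, $e$ and $f$ are two disjoint finite sequences, possibly empty, of nonzero vectors in $\N^d$, with sums $|e|$ and $|f|$. Let $\cC$ be the set of their terms. Let $c_\vL$ be the multiplicity of $\vL$ in $e$ minus its multiplicity in $f$, and put $\vb:=|e|-|f|=\sum c_\vL\vL$. For $\vx\in\R_+^d$ we set
$$
\cQ(\vx):=\prod_{\vL\in\cC}\fl{\vL\cdot\vx}!^{\,c_\vL},\qquad
\Delta(\vx):=\sum_{\vL\in\cC}c_\vL\fl{\vL\cdot\vx},\qquad
F_\vx(\vz):=\sum_{\vn\in\N^d}\cQ(\vx+\vn)\vz^\vn .
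$$
On $\N^d$, the function $\cQ$ is the factorial ratio defined by $e$ and $f$. We call it \emph{balanced} if $\vb=\vo$, and \emph{integral} if $\cQ(\N^d)\subset\Z$. The function $\Delta$ is Landau's function. It satisfies
\begin{equation}\label{period}
\Delta(\vx+\vn)=\Delta(\vx)+\vb\cdot\vn\qquad(\vn\in\N^d),
\end{equation}
and $\cQ$ is integral if and only if $\Delta\geq0$ on $\R_+^d$ (Landau \cite{Landau}). Let $\cD$ be the set of the $\vx\in[0,1[^d$ such that $\vL\cdot\vx\geq1$ for some $\vL\in\cC$. On $[0,1[^d\setminus\cD$ we have $\Delta(\vx)=0$ and $F_\vx=F_\vo$.

With $H_m:=\sum_{i=1}^m1/i$, we define $F:=F_\vo$ and
$$
G_k(\vz):=\sum_{\vn\in\N^d}\cQ(\vn)\Big(\sum_{\vL\in\cC}c_\vL\vL^{(k)}H_{\vL\cdot\vn}\Big)\vz^\vn,\qquad
G_\vL(\vz):=\sum_{\vn\in\N^d}\cQ(\vn)H_{\vL\cdot\vn}\,\vz^\vn,
$$
for $k\in\{1,\dots,d\}$ and $\vL\in\N^d\setminus\{\vo\}$. The \emph{canonical coordinates} and the \emph{mirror-type maps} are
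$$
q_k:=z_k\exp(G_k/F)\qquad\text{and}\qquad q_\vL:=\exp(G_\vL/F).
$$
Let $\cE$ be the set of the nonzero $\vL\in\N^d$ which are bounded above by an element of $\cC$. Each $q_k/z_k$ is a product of integer powers of the $q_\vL$ with $\vL\in\cE$. The mirror map is integral exactly when all the $q_k$ are (see \cite{KR}), so we only speak of the latter.

\subsection{Statement of the criteria}

Our starting point is the following result.

\begin{crit}[{\cite[Theorem 1]{D2}}]
Assume that $\cQ$ is integral and balanced. If $\Delta\geq1$ on $\cD$, then $q_1,\dots,q_d$ are integral. Otherwise, at least one of them is $p$-integral for only finitely many primes $p$.
\end{crit}

Our first theorem makes no assumption on $\cQ$.

\begin{theo}\label{T1}
Let $e$ and $f$ be any two disjoint sequences of nonzero vectors in $\N^d$.
\begin{itemize}
\item[$(i)$] If $|e|=|f|$ and $\Delta\geq1$ on $\cD$, then $q_1,\dots,q_d$ are integral.
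\item[$(ii)$] In every other case, at least one $q_k$ is $p$-integral for only finitely many primes $p$.
\end{itemize}
\end{theo}

In particular, the integrality of the mirror map forces that of $F$. The second theorem says which coordinates, and which mirror-type maps, are integral.

\begin{theo}\label{T2}
Assume that $\cQ$ is integral and balanced, and let $\cZ$ be the set of the zeros of $\Delta$ in $[0,1[^d$. Let $k\in\{1,\dots,d\}$ and $\vL\in\N^d\setminus\{\vo\}$.
\begin{itemize}
\item[$(a)$] The series $q_k$ is integral if and only if, for every $\vx\in\cZ$, the quotient $F_\vx/F$ does not depend on $z_k$.
\item[$(b)$] The series $q_\vL$ is integral if and only if $\vL\cdot\vx<1$ for every $\vx\in\cZ$ and $q_j$ is integral for every $j$ such that $\vL^{(j)}\geq1$.
\item[$(c)$] If $q_k$, or $q_\vL$, is not integral, then it is $p$-integral for only finitely many primes $p$.
\end{itemize}
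\end{theo}

There are only finitely many distinct series $F_\vx$ with $\vx\in[0,1[^d$, so $(a)$ involves finitely many identities. For a large class of ratios we can solve them, and we then need no arithmetic assumption. Call two indices $i$ and $j$ \emph{linked} if $\vL^{(i)}\vL^{(j)}\neq0$ for some $\vL\in\cC$. The ratio $\cQ$ is a product over the connected components of the resulting graph, and $q_k$ depends only on the factor which involves $k$. It is thus enough to treat connected graphs.

\begin{theo}\label{T3}
Assume that this graph is connected and that
\begin{equation}\label{dom}
\text{for each $\mathbf f$ in $f$ and each $j$ with $\mathbf f^{(j)}\geq1$, some $\mathbf e$ in $e$ satisfies $\mathbf e\geq\mathbf f+\un_j$.}
\end{equation}
If a single $q_k$ is $p$-integral for infinitely many primes $p$, then $|e|=|f|$ and $\Delta\geq1$ on $\cD$, so that $q_1,\dots,q_d$ are all integral.
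\end{theo}

The next theorem concerns unbalanced ratios. The case $|e|^{(k)}<|f|^{(k)}$ of assertion $(a)$ answers the question left open in \cite[Section 1.2]{D2}.

\begin{theo}\label{T4}
Assume that $|e|^{(k)}\neq|f|^{(k)}$.
\begin{itemize}
\item[$(a)$] The series $q_k$, and each $q_\vL$ with $\vL^{(k)}\geq1$, is $p$-integral for only finitely many primes $p$.
\item[$(b)$] If $\cQ$ is integral, then any $q_j$ or $q_\vL$ which is $p$-integral for infinitely many primes $p$ is independent of $z_k$.
\end{itemize}
\end{theo}

Finally we fix a prime $p$. Writing $\chi_\cD$ for the characteristic function of $\cD$, we put
$$
\delta_p(\vn):=\sum_{\ell\geq1}(\Delta-\chi_\cD)\big(\{\vn/p^\ell\}\big)\qquad(\vn\in\N^d).
$$

\begin{theo}\label{T5}
Assume that $|e|=|f|$, and let $p$ be any prime. The following assertions are equivalent.
\begin{itemize}
\item[$(i)$] For every $\vL\in\cE$, the series $q_\vL$ is $p$-integral.
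\item[$(ii)$] For every $\vn\in\N^d$, we have $\delta_p(\vn)\geq0$.
\end{itemize}
They imply that $q_1,\dots,q_d$ are $p$-integral. The converse holds if, for each $\vx\in\cD$, one of the $d$ numbers $\sum_{\vL\in\cC}c_\vL\vL^{(k)}H_{\fl{\vL\cdot\vx}}$ lies outside $p\Z_p$.
\end{theo}

\begin{Remarks}\leavevmode
\begin{itemize}
\item Delaygue's condition says that $\Delta-\chi_\cD$ is nonnegative at every point. At a given prime, only its sums along $p$-adic expansions matter. We show in Section \ref{secT5} that testing them is a shortest path problem in a finite graph.
\item The finite set of exceptional primes in Delaygue's criterion can be nonempty (see Section \ref{secEx}).
\item By Theorem \ref{T4}, a series as in its assertion $(b)$ does not change when the unbalanced variables are set equal to $0$, and Theorem \ref{T2} then applies to it. Hence Theorem \ref{T2}$(c)$ holds for every integral ratio, balanced or not.
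\item One case remains undecided. Suppose that $\cQ$ is not integral, that \eqref{dom} fails and that $|e|^{(k)}=|f|^{(k)}$. For the single coordinate $q_k$ we then obtain only necessary conditions, and we do not know whether Theorem \ref{T2}$(c)$ still holds.
\end{itemize}
\end{Remarks}

\subsection{Comparison with previous results}

Delaygue's criterion extends his univariate criterion \cite{D1} and a theorem of Krattenthaler and Rivoal \cite{KR}. Theorem \ref{T1}$(i)$ is its first half, of which we obtain a short proof. Theorem 2 of \cite{D2} gives the integrality of the $q_\vL$, $\vL\in\cE$, when $\Delta\geq1$ on $\cD$, and the nonintegrality of some of them otherwise. Theorems \ref{T2} and \ref{T5} make this exact, for each $\vL$ and for each $p$ respectively. Theorem 3 of \cite{D2} is Theorem \ref{T4}$(a)$ for integral ratios and $\vL\in\cE$.

Adolphson and Sperber \cite{AS} translated Delaygue's condition into a statement on the interior lattice points of a polytope. Bleau and Sheridan \cite{BS} related it to Fano polytopes and proposed conjectures for sums over more general cones, a direction that we do not pursue. Delaygue, Rivoal and Roques \cite{DRR} proved a criterion in one variable for arbitrary rational hypergeometric parameters. Like Theorem \ref{T2}$(a)$, it involves finitely many identities between power series. It assumes that $F$ is integral after rescaling, which for a factorial ratio amounts to $\Delta\geq0$.

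Several of our tools come from earlier work. The use of the Dieudonn\'e--Dwork lemma together with congruences for the $p$-adic gamma function goes back to Dwork \cite{Dwork}. From \cite{D2} we take the counting function $\sum_\ell\chi_\cD(\{\vn/p^\ell\})$ and the idea of testing the coefficients of index close to $p\vx$. The partial summation in Lemma \ref{Laxis} is close to \cite[Lemma 16]{D1}. Hypergeometric equations with the same mirror map were compared by Roques \cite{Roques} through differential Galois theory. Our Lemma \ref{Lrigid} is in a similar spirit, but its proof uses the complete monotonicity of ratios of gamma functions, on which see \cite{BCK}.

\subsection{Structure of proofs}

Section \ref{secRef} sets up the $p$-adic formulas. In Section \ref{secCong} we prove the congruence which replaces Dwork's theorem on formal congruences in our approach. It gives Theorem \ref{T5} in Section \ref{secT5}. In Section \ref{secLarge} we turn $p$-integrality at infinitely many primes into exact identities, and we deduce Theorem \ref{T4}. These identities are analysed in Section \ref{secTech}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{secT12}, and Theorem \ref{T3} in Section \ref{secT3}. Section \ref{secEx} contains two examples.

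\section{A $p$-adic reformulation}\label{secRef}

A \emph{weight} is a finitely supported map $w:\N^d\setminus\{\vo\}\to\Z$. Given a weight $w$ and $\vx\in\R_+^d$, we put
$$
h(\vx):=\sum_\vL w(\vL)H_{\fl{\vL\cdot\vx}},\qquad G_{w,\vx}(\vz):=\sum_{\vn\in\N^d}\cQ(\vx+\vn)h(\vx+\vn)\vz^\vn,
$$
$$
T=\sum_\vm T_\vm\vz^\vm:=G_{w,\vo}/F,\qquad q_w:=\exp(T),\qquad E_{w,\vx}:=G_{w,\vx}-TF_\vx .
$$
We have $T_\vo=0$, and $E_{w,\vx}=0$ for $\vx$ close to $\vo$. The weight $w_k(\vL):=c_\vL\vL^{(k)}$ gives $q_k/z_k$, and the characteristic function of $\{\vL\}$ gives $q_\vL$. For $\vy\in\R_+^d$ we also put
\begin{equation}\label{defE}
E(\vy):=\cQ(\vy)h(\vy)-\sum_{\vm\leq\vy}T_\vm\cQ(\vy-\vm).
\end{equation}
Here and below, $\vm$ and $\vn$ denote elements of $\N^d$. For $\vx\in[0,1[^d$ we have $E_{w,\vx}=\sum_\vn E(\vx+\vn)\vz^\vn$. In particular $E$ vanishes on $\N^d$.

For $K\subset\{1,\dots,d\}$, we write $S|_K$ for the series obtained from $S$ by setting $z_j=0$ for $j\notin K$. This operation amounts to projecting all vectors to $\N^K$, adding the multiplicities and the weights of those with the same image, and discarding $\vo$. We get data of the same kind, whose functions $\cQ$, $\Delta$ and $h$ are the restrictions of the original ones. For $k\in K$, the weight $w_k$ becomes the weight $w_k$ of the new data.

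Let $p$ be a prime, and put
$$
U(\vz)=\sum_\vm U_\vm\vz^\vm:=T(\vz)-\frac1pT(z_1^p,\dots,z_d^p).
$$
We use the Dieudonn\'e--Dwork lemma in several variables (\cite[Lemma 2]{KR}, with denominator $1$).

\begin{lemme}\label{LDD}
The series $q_w$ is $p$-integral if and only if $U$ is $p$-integral.
\end{lemme}

Let $N!^*$ be the product of the integers in $\{1,\dots,N\}$ which are prime to $p$, and put $u(\vy):=\prod_{\vL}(\fl{\vL\cdot\vy}!^*)^{c_\vL}\in\Z_p^\times$.

\begin{lemme}\label{LFrob}
For $\vy\in\R_+^d$ and $\vm\in\N^d$, we have
\begin{gather}
\cQ(\vy)=p^{\Delta(\vy/p)}u(\vy)\cQ(\vy/p),\qquad h^*(\vy):=h(\vy)-\tfrac1ph(\vy/p)\in\Z_p,\label{frob}\\
u(\vy+p\vm)\equiv(-1)^{\vb\cdot\vm}u(\vy)\mod p\Z_p.\label{wilson}
\end{gather}
If $\vb=\vo$, then $u(\vy+p^s\vm)\equiv u(\vy)\bmod p^s\Z_p$ for all $s\geq1$.
\end{lemme}

\begin{proof}
We have $N!=p^{\fl{N/p}}\fl{N/p}!\,N!^*$ and $H_N-H_{\fl{N/p}}/p\in\Z_p$. If $N=\fl{\vL\cdot\vy}$, then $\fl{N/p}=\fl{\vL\cdot\vy/p}$. This gives \eqref{frob}. Let $\varepsilon_s$ be the product of the units of $\Z/p^s\Z$. Then $(N+p^s)!^*\equiv\varepsilon_sN!^*$, and so $u(\vy+p^s\vm)\equiv\varepsilon_s^{\vb\cdot\vm}u(\vy)$ modulo $p^s$. Finally, $\varepsilon_1=-1$ by Wilson's theorem.
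\end{proof}

Iterating \eqref{frob}, we obtain
\begin{equation}\label{val}
v_p\left(\frac{\cQ(\vy)}{\cQ(\vy/p^\ell)}\right)=\sum_{i=1}^{\ell}\Delta(\vy/p^i)\qquad\text{and}\qquad v_p(\cQ(\vy))=\sum_{i\geq1}\Delta(\vy/p^i).
\end{equation}

\section{Formal congruences}\label{secCong}

In this section we assume that $\vb=\vo$, and we fix a weight $w$ and a prime $p$.

\begin{lemme}\label{Lkey}
Let $\vn\neq\vo$, and assume that $U_\vm\in\Z_p$ for all $\vm\leq\vn$ with $\vm\neq\vn$. Then, for every integer $t\geq1$,
$$
U_\vn-\frac{\cQ(\vn)}{p^t}\cdot\frac{E(\vn/p^t)}{\cQ(\vn/p^t)}\ \in\ \sum_{\ell=0}^{t-1}\ \sum_{p^\ell\vm\leq\vn}\frac{\cQ(\vn-p^\ell\vm)}{p^\ell}\,\Z_p .
$$
\end{lemme}

We first draw the consequence from which all our integrality statements follow.

\begin{propo}\label{Psuff}
Suppose that $v_p(\cQ(\vn))\geq t$ for all $\vn\in\N^d$ and $t\in\N$ such that $E_{w,\{\vn/p^\ell\}}\neq0$ for $1\leq\ell\leq t$. Then $q_w$ is $p$-integral.
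\end{propo}

\begin{proof}
We show by induction on $\vn$ that $U_\vn\in\Z_p$, starting from $U_\vo=0$. Let $\vn\neq\vo$, and let $t\geq1$ be the least integer with $E_{w,\{\vn/p^t\}}=0$. It exists because $\vn/p^t$ tends to $\vo$. Then $E(\vn/p^t)=0$. For $0\leq\ell<t$ and $1\leq i\leq\ell$, we have $\{(\vn-p^\ell\vm)/p^i\}=\{\vn/p^i\}$, so the hypothesis gives $\cQ(\vn-p^\ell\vm)\in p^\ell\Z_p$. Hence $U_\vn\in\Z_p$ by Lemma \ref{Lkey}. We conclude with Lemma \ref{LDD}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lkey}]
Let $\vy\in\R_+^d$. Since $\Delta$ is periodic, \eqref{frob} gives, for $p\vm\leq\vy$,
$$
\frac{\cQ(\vy)}{\cQ(\vy/p)}\,\cQ(\vy/p-\vm)=\frac{u(\vy)}{u(\vy-p\vm)}\,\cQ(\vy-p\vm).
$$
Therefore, by \eqref{defE},
$$
\frac{\cQ(\vy)}{p\,\cQ(\vy/p)}E(\vy/p)=\frac1p\cQ(\vy)h(\vy/p)-\sum_{p\vm\leq\vy}\frac{T_\vm}{p}\frac{u(\vy)}{u(\vy-p\vm)}\cQ(\vy-p\vm).
$$
On the other hand, the definition of $U$ gives
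$$
E(\vy)=\cQ(\vy)h(\vy)-\sum_{\vm\leq\vy}U_\vm\cQ(\vy-\vm)-\sum_{p\vm\leq\vy}\frac{T_\vm}{p}\cQ(\vy-p\vm).
$$
Subtracting, we obtain the recursion
\begin{equation}\label{rec}
E(\vy)=\frac{\cQ(\vy)}{p\,\cQ(\vy/p)}E(\vy/p)+I(\vy),
\end{equation}
where
$$
I(\vy):=\cQ(\vy)h^*(\vy)-\sum_{\vm\leq\vy}U_\vm\cQ(\vy-\vm)+\sum_{p\vm\leq\vy}\frac{T_\vm}{p}\left(\frac{u(\vy)}{u(\vy-p\vm)}-1\right)\cQ(\vy-p\vm).
$$

Suppose that $p\vm\leq\vy\leq\vn$ with $\vm\neq\vo$, and let $p^s$ be the largest power of $p$ dividing $\vm$. Then $T_\vm=\sum_{i=0}^sp^{-i}U_{\vm/p^i}\in p^{-s}\Z_p$, while $u(\vy)/u(\vy-p\vm)\in1+p^{s+1}\Z_p$ by Lemma \ref{LFrob}. So the coefficient of $\cQ(\vy-p\vm)$ in the last sum lies in $\Z_p$. It follows that
\begin{equation}\label{Iint}
I(\vn)+U_\vn\in\sum_{\vm\leq\vn}\cQ(\vn-\vm)\Z_p,\qquad I(\vn/p^\ell)\in\sum_{p^\ell\vm\leq\vn}\cQ(\vn/p^\ell-\vm)\Z_p\quad(\ell\geq1).
\end{equation}
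Applying \eqref{rec} $t$ times, we get
$$
0=E(\vn)=\frac{\cQ(\vn)}{p^t\cQ(\vn/p^t)}E(\vn/p^t)+\sum_{\ell=0}^{t-1}\frac{\cQ(\vn)}{p^\ell\cQ(\vn/p^\ell)}I(\vn/p^\ell).
$$
By \eqref{val} and periodicity, $\cQ(\vn)/\cQ(\vn/p^\ell)$ has the same valuation as $\cQ(\vn-p^\ell\vm)/\cQ(\vn/p^\ell-\vm)$. Together with \eqref{Iint}, this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{secT5}

Put $\mu_p(\vn):=\sum_{\ell\geq1}\chi_\cD(\{\vn/p^\ell\})$. By \eqref{val}, we have $\delta_p(\vn)=v_p(\cQ(\vn))-\mu_p(\vn)$.

\subsection{Preliminary}\label{secGraph}

Divide $[0,1[^d$ into finitely many \emph{cells} according to the values of $(\fl{\vL\cdot\vx})_{\vL\in\cC}$. The complement of $\cD$ is the cell $o$ of $\vo$. For $\va\in\{0,\dots,p-1\}^d$ we have
$$
\fl{\vL\cdot(\vx+\va)/p}=\big\lfloor(\fl{\vL\cdot\vx}+\vL\cdot\va)/p\big\rfloor,
$$
so the cell of $(\vx+\va)/p$ depends only on $\va$ and on the cell of $\vx$. Draw an arrow labelled $\va$ from the cell of $\vx$ to that of $(\vx+\va)/p$. If $\vn=\sum_i\va_ip^i$ in base $p$, then the cells of the points $\{\vn/p^\ell\}$, $\ell\geq0$, form the walk which starts at $o$ and has labels $\va_0,\va_1,\dots$. This walk eventually stays at $o$.

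Give each cell the cost $\Delta-\chi_\cD$. Assertion $(ii)$ then says that no closed walk through $o$ has negative total cost, which can be checked in finitely many steps.

\subsection{Assertion $(ii)$ implies assertion $(i)$}

Let $w$ be a weight supported on $\cE$. For $\vx\in[0,1[^d\setminus\cD$, we have $\fl{\vL\cdot\vx}=0$ for all $\vL\in\cE$, so $E_{w,\vx}=0$. If $\vn$ and $t$ are as in Proposition \ref{Psuff}, we thus have $t\leq\mu_p(\vn)\leq v_p(\cQ(\vn))$. Hence $q_w$ is $p$-integral. This covers the $q_\vL$ with $\vL\in\cE$, and the $q_k$.

\subsection{The converse assertions}

Assume $(i)$. For $\vx\in\cD$, take $\vL\in\cE$ minimal such that $\vL\cdot\vx\geq1$. The coordinates of $\vx$ are less than $1$, so $\fl{\vL\cdot\vx}=1$. We therefore have the following property, which also holds under the hypotheses of the last sentence of the theorem:
\begin{equation}\label{unit}
\text{for each $\vx\in\cD$, there is a weight such that $q_w$ is $p$-integral and $h(\vx)\notin p\Z_p$.}
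\end{equation}

We deduce from \eqref{unit} that $\delta_p(\vn)\geq0$, by induction on $\vn$. Let $\vn\neq\vo$, and let $t\geq0$ be the largest integer such that $\{\vn/p^\ell\}\in\cD$ for $1\leq\ell\leq t$. Put $\vn':=p^t\{\vn/p^t\}$ and $\vn'':=\fl{\vn/p^{t+1}}$. The walk of $\vn$ is at $o$ after $t+1$ steps, and it continues as the walk of $\vn''$. The walk of $\vn'$ follows that of $\vn$ for $t$ steps. It then stays at $o$, because $\vn'/p^\ell\leq\{\vn/p^{t+1}\}$ for $\ell>t$. Hence $\delta_p(\vn)=\delta_p(\vn')+\delta_p(\vn'')$, and we are done if $\vn'\neq\vn$.

If $\vn'=\vn$, then $t\geq1$, $\mu_p(\vn)=t$ and $\vx:=\vn/p^t\in\cD$. Choose a weight as in \eqref{unit}, and put $\xi:=\cQ(\vn)/p^t$. We have $E(\vx)=\cQ(\vx)h(\vx)$, and $U$ is $p$-integral. For $\ell<t$ and $\vm\neq\vo$ with $p^\ell\vm\leq\vn$, the induction hypothesis gives
$$
v_p(\cQ(\vn-p^\ell\vm))\geq\mu_p(\vn-p^\ell\vm)\geq\ell.
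$$
For $\vm=\vo$, we have $\cQ(\vn)/p^\ell\in p\xi\Z_p$. Lemma \ref{Lkey} thus yields $\xi h(\vx)\in\Z_p+p\xi\Z_p$. Since $v_p(h(\vx))\leq0$, this forces $\xi\in\Z_p$, that is, $\delta_p(\vn)\geq0$. Theorem \ref{T5} is proved.

\section{Large primes and proof of Theorem \ref{T4}}\label{secLarge}

\subsection{Exact identities}

In this subsection $e$ and $f$ are arbitrary, and $w$ is a weight such that \emph{$q_w$ is $p$-integral for infinitely many primes $p$}.

\begin{lemme}\label{Lrecord}
Let $\vx\in\R_+^d$ and $\lambda\in\Z$. Assume that there is $\varepsilon>0$ such that $\Delta(\vy)\geq\lambda$ for $\vo\leq\vy\leq(1+\varepsilon)\vx$. Then
$$
\sum_{\substack{\vm\leq\vx\\ \Delta(\vx-\vm)=\lambda}}(-1)^{\vb\cdot\vm}T_\vm\cQ(\vx-\vm)=
\begin{cases}\cQ(\vx)h(\vx)&\text{if }\Delta(\vx)=\lambda,\\ 0&\text{if }\Delta(\vx)>\lambda.\end{cases}
$$
\end{lemme}

\begin{proof}
Let $p$ be a large prime for which $U$ is $p$-integral, and put $\vn:=\lceil p\vx\rceil$. Then $\vx\leq\vn/p\leq(1+\varepsilon)\vx$. Moreover $\fl{\vL\cdot\vn/p}=\fl{\vL\cdot\vx}$ whenever $\vL$ is a unit vector, lies in $\cC$ or lies in the support of $w$. The finitely many values of $\cQ$ on the box $\vo\leq\vy\leq(1+\varepsilon)\vx$ are $p$-adic units. The number $h(\vx)$ and the $T_\vm$ with $\vm\leq\vx$ lie in $\Z_p$.

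The relation $E(\vn)=0$ reads
$$
p\,\cQ(\vn)h(\vn)=\sum_{\vm\leq\vx}T_\vm\cQ(\vn-p\vm)+p\sum_{\vm\leq\vn}U_\vm\cQ(\vn-\vm).
$$
By \eqref{frob}, the last term lies in $p^{\lambda+1}\Z_p$. We divide by $p^\lambda u(\vn)$ and use \eqref{frob} and \eqref{wilson}:
$$
p^{\Delta(\vx)-\lambda}\cQ(\vx)h(\vx)\equiv\sum_{\vm\leq\vx}p^{\Delta(\vx-\vm)-\lambda}(-1)^{\vb\cdot\vm}T_\vm\cQ(\vx-\vm)\mod p\Z_p.
$$
So the two sides of the asserted identity are congruent modulo infinitely many primes. They are rational numbers which do not depend on $p$, hence they are equal.
\end{proof}

\begin{lemme}\label{Lmin}
Assume that $\vb\geq\vo$, and let $\vx\in[0,1[^d$ be a point where $\Delta$ is minimal.
\begin{itemize}
\item[$(i)$] We have $T_\vn=0$ whenever $\vb\cdot\vn>0$.
\item[$(ii)$] If $\vb=\vo$, then $E_{w,\vx}=0$.
\end{itemize}
\end{lemme}

\begin{proof}
By \eqref{period}, we have $\Delta\geq\lambda:=\Delta(\vx)$ on $\R_+^d$. We apply Lemma \ref{Lrecord} at $\vx+\vn$. If $\vb=\vo$, it gives $E(\vx+\vn)=0$. If $\vb\cdot\vn>0$, it gives $\sum T_\vm\cQ(\vx+\vn-\vm)=0$, where the sum is over the $\vm\leq\vn$ with $\vb\cdot\vm=\vb\cdot\vn$. Then $T_\vn=0$ by induction on $\vn$.
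\end{proof}

When $d=1$, we call $t\in\R_+$ a \emph{record} if $\Delta\geq\Delta(t)$ on $[0,t]$. Since $\Delta$ is constant on a right neighbourhood of $t$, Lemma \ref{Lrecord} applies to every record $t$, with $\lambda=\Delta(t)$.

\begin{lemme}\label{Laxis}
If $d=1$, $\vb=\vo$ and $w=w_1$, then $\Delta\geq0$.
\end{lemme}

\begin{proof}
Let $m_\gamma$ be the jump of $\Delta$ at $\gamma>0$. Then $h(t)=\sum_{0<\gamma\leq t}m_\gamma/\gamma$, and partial summation gives, for $0\leq t_0<t$,
\begin{equation}\label{abel}
h(t)-h(t_0)=\frac{\Delta(t)-\Delta(t_0)}{t}+\int_{t_0}^t\frac{\Delta(v)-\Delta(t_0)}{v^2}\,dv.
\end{equation}
By Lemma \ref{Lrecord}, $h$ vanishes at every record in $[0,1[$. Given $t\in[0,1[$, choose $t_0$ where $\Delta$ attains its minimum on $[0,t]$. It is a record, so \eqref{abel} shows that $h(t)\geq0$.

Suppose that the minimum of $\Delta$ is negative and is attained at $x\in[0,1[$. Then $h(x)=0$, and $h(x+1)\geq0$ by \eqref{abel}. The function $h$ does not vanish at the first jump of $\Delta$. Hence this jump occurs before $x$, and $h>0$ on some subinterval of $[0,x]$. Put
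$$
R(s):=\prod_{L\in\cC}\prod_{j=1}^{\fl{Lx}}\Big(1+\frac{Ls}{j}\Big)^{c_L}=\prod_{0<\gamma\leq x}\Big(1+\frac s\gamma\Big)^{m_\gamma}.
$$
As $h(x)=0$, a second partial summation gives, for $s>0$,
$$
\frac{R'(s)}{R(s)}=\sum_{0<\gamma\leq x}\frac{m_\gamma}{\gamma}\cdot\frac{\gamma}{s+\gamma}=-\int_0^x\frac{s\,h(t)}{(s+t)^2}\,dt<0.
$$
Thus $0<R(1)<1$ and $h(x+1)=h(1)+R'(1)/R(1)<h(1)$. It follows that $R(1)h(x+1)<h(1)$.

On the other hand, $\cQ(x+1)=\cQ(x)\cQ(1)R(1)$ and $T_1=\cQ(1)h(1)$. So Lemma \ref{Lmin}$(ii)$ gives
$$
0=E(x+1)=\cQ(x)\cQ(1)\big(R(1)h(x+1)-h(1)\big),
$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

$(a)$ Suppose that one of these series is $p$-integral for infinitely many primes. Setting the other variables equal to $0$, we may assume that $d=1$ and $b:=|e|-|f|\neq0$. As $t\to\infty$, we have $h(t)=b\log t+O(1)$ for $q_k$, and $h(t)=\log t+O(1)$ for $q_\vL$. So $h(t)\neq0$ for large $t$.

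If $b>0$, then $T=0$ by Lemma \ref{Lmin}$(i)$. Hence $h$ vanishes on $\N$, which is impossible. If $b<0$, then $\Delta(t)\to-\infty$, so there are arbitrarily large records $t$. By \eqref{period} we have $\Delta(t-m)>\Delta(t)$ for $1\leq m\leq t$. Lemma \ref{Lrecord} thus gives $h(t)=0$, which is again impossible.

$(b)$ If $\cQ$ is integral, then $\vb^{(j)}=\Delta(\un_j)\geq0$ for all $j$. The assertion follows from $(a)$ and Lemma \ref{Lmin}$(i)$. \qed

\section{A technical lemma}\label{secTech}

Our goal here is to eliminate the harmonic numbers from the identity $E_{w_k,\vx}=0$.

\begin{propo}\label{Prigid}
Let $k\in K\subset\{1,\dots,d\}$. Assume that $\vb^{(k)}=0$ and that $\Delta(t\un_k)\geq0$ for all $t\geq0$. For $\vx\in\R_+^d$, we have $E_{w_k,\vx}|_K=0$ if and only if $(F_\vx/F)|_K$ does not depend on $z_k$.
\end{propo}

We keep these assumptions throughout the section. Put $A(s):=\prod_{\vL}\Gamma(\vL^{(k)}s+1)^{c_\vL}$. Let $\mathcal R$ be the space of the rational functions in $\mathbb Q(s)$ whose poles in $\C$ are all real and negative. For $\rho\in\mathcal R$, put
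$$
\mathsf F[\rho](z):=\sum_{n\geq0}(A\rho)(n)z^n,\qquad \mathsf G[\rho](z):=\sum_{n\geq0}(A\rho)'(n)z^n.
$$
The following lemma is proved in Section \ref{secRigid}.

\begin{lemme}\label{Lrigid}
If $\rho\in\mathcal R$ satisfies $\mathsf F[1]\,\mathsf G[\rho]=\mathsf G[1]\,\mathsf F[\rho]$, then $\rho$ is constant.
\end{lemme}

\subsection{Proof of Proposition \ref{Prigid}}

For $\vy\in\R_+^d$, put
\begin{equation}\label{defrho}
\rho_\vy(s):=\prod_{\vL\in\cC}\prod_{j=1}^{\fl{\vL\cdot\vy}}(\vL^{(k)}s+j)^{c_\vL}\in\mathcal R,
\end{equation}
so that $A\rho_\vy=\prod_\vL\Gamma(\vL^{(k)}s+\fl{\vL\cdot\vy}+1)^{c_\vL}$. We have $(\Gamma'/\Gamma)(N+1)=H_N+\Gamma'(1)$ and $\vb^{(k)}=0$. For the weight $w_k$ and $n\in\N$, this gives
$$
\cQ(\vy+n\un_k)=(A\rho_\vy)(n),\qquad \cQ(\vy+n\un_k)h(\vy+n\un_k)=(A\rho_\vy)'(n).
$$

In the rest of the proof, all series are restricted to $K$ and $\vm$ runs over the vectors supported on $K\setminus\{k\}$. Let $\phi=\sum\phi_\vm\vz^\vm$ be the value of $F_\vx/F$ at $z_k=0$, and put
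$$
\sigma_\vm:=\rho_{\vx+\vm}-\sum_{\vm'\leq\vm}\phi_{\vm'}\rho_{\vm-\vm'}\in\mathcal R .
$$
Then
$$
F_\vx-\phi F=\sum_\vm\mathsf F[\sigma_\vm](z_k)\vz^\vm,\qquad G_{w_k,\vx}-\phi G_k=\sum_\vm\mathsf G[\sigma_\vm](z_k)\vz^\vm,
$$
and $\sigma_\vm(0)=0$ by the choice of $\phi$.

If $F_\vx/F$ does not depend on $z_k$, then each $\sigma_\vm$ vanishes on $\N$, and so is zero. Therefore $G_{w_k,\vx}=\phi G_k$ and $E_{w_k,\vx}=0$.

Conversely, if $E_{w_k,\vx}=0$, then $F\cdot(G_{w_k,\vx}-\phi G_k)=G_k\cdot(F_\vx-\phi F)$. Suppose that some $\sigma_\vm$ is nonzero, and take $\vm$ minimal. The coefficient of $\vz^\vm$ in this identity gives $\mathsf F[1]\,\mathsf G[\sigma_\vm]=\mathsf G[1]\,\mathsf F[\sigma_\vm]$. By Lemma \ref{Lrigid}, we get $\sigma_\vm=\sigma_\vm(0)=0$, a contradiction. Hence $F_\vx=\phi F$. \qed

\subsection{Proof of Lemma \ref{Lrigid}}\label{secRigid}

We show that $\mathsf F[\rho]/\mathsf F[1]$ extends to an entire function, and then that this function grows too slowly to be nonconstant.

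\subsubsection{Integral representations}

Put $C:=\prod(\vL^{(k)})^{c_\vL\vL^{(k)}}$, the product being over the $\vL\in\cC$ with $\vL^{(k)}\geq1$, and put $a(s):=C^{-s}A(s)$. For $s>0$, integration over each interval $[j,j+1]$ gives
$$
\int_0^\infty\frac{\{v\}}{(v+s)^2}\,dv=\lim_{N\to\infty}\Big(\log\frac{N+s}{s}-\sum_{j=1}^N\frac1{j+s}\Big)=\frac{\Gamma'(s+1)}{\Gamma(s+1)}-\log s.
$$
We replace $s$ by $\vL^{(k)}s$, multiply by $c_\vL\vL^{(k)}$ and sum over $\vL$. As $\vb^{(k)}=0$, we have $\sum c_\vL\{\vL^{(k)}v\}=-\Delta(v\un_k)$, and we obtain
$$
-\frac{a'(s)}{a(s)}=\int_0^\infty\frac{\Delta(v\un_k)}{(v+s)^2}\,dv.
$$
The function $\Delta(v\un_k)$ is bounded, nonnegative and zero near $0$. So there is $\varepsilon>0$ such that the formula persists for $s>-\varepsilon$, and $-a'/a$ is completely monotone there. By Leibniz's rule and induction, so is $a$. Bernstein's theorem \cite[Chapter IV]{Widder} states that a completely monotone function is the Laplace transform of a positive measure on $\R_+$. Since $a(0)=1$, there is thus a probability measure $\nu$ on $]0,1]$ with
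$$
a(s)=\int t^s\,d\nu(t)\qquad(s>-\varepsilon).
$$

Now $\rho$ is the sum of a polynomial $P$ and of a linear combination of functions
$$
\frac{(j-1)!}{(s+\alpha)^j}=\int_0^1t^{s+\alpha-1}(-\log t)^{j-1}dt\qquad(\alpha>0,\ j\geq1).
$$
We decrease $\varepsilon$ if necessary and take multiplicative convolutions with $\nu$. This gives a finite real measure $\tilde\nu$ on $]0,1]$ such that $a(s)\rho(s)=P(s)a(s)+\int t^sd\tilde\nu(t)$, with absolute convergence for $s>-\varepsilon$. In particular $\log t$ is integrable for $\nu$ and $\tilde\nu$.

With $\theta=z\frac{d}{dz}$, we define
\begin{align*}
\Phi(z)&:=\int\frac{d\nu(t)}{1-tz},&\tilde\Phi(z)&:=P(\theta)\Phi(z)+\int\frac{d\tilde\nu(t)}{1-tz},\\
\Psi(z)&:=\int\frac{\log(tz)}{1-tz}\,d\nu(t),&\tilde\Psi(z)&:=P(\theta)\Psi(z)+\int\frac{\log(tz)}{1-tz}\,d\tilde\nu(t).
\end{align*}
The functions $\Phi$ and $\tilde\Phi$ are holomorphic on $\C\setminus[1,\infty[$. Since $\log(z)/(1-z)$ is regular at $1$, the functions $\Psi$ and $\tilde\Psi$ are holomorphic on $\C\,\setminus\,]-\infty,0]$. For $0<z<1$, expanding $1/(1-tz)$ gives
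$$
\tilde\Phi(z)=\mathsf F[\rho](z/C),\qquad\tilde\Psi(z)=\mathsf G[\rho](z/C)+\log(z/C)\,\mathsf F[\rho](z/C).
$$
The same formulas hold for $\Phi$ and $\Psi$, with $1$ in place of $\rho$. The hypothesis therefore gives $\Phi\tilde\Psi=\Psi\tilde\Phi$ on $]0,1[$, and so on the intersection of the two domains, which is connected.

\subsubsection{An entire function}

We have $\Phi(z)>0$ for real $z<1$, and
\begin{equation}\label{imag}
\operatorname{Im}\Phi(z)=\operatorname{Im}(z)\int\frac{t\,d\nu(t)}{|1-tz|^2}.
\end{equation}
So $\Phi$ has no zero, and $\varphi:=\tilde\Phi/\Phi$ is holomorphic on $\C\setminus[1,\infty[$. Moreover $\Psi<0$ on $]0,\infty[$. Hence $\tilde\Psi/\Psi$ extends $\varphi$ across $[1,\infty[$, and $\varphi$ is entire.

Let $|z|=r\geq1$ and $y:=|\operatorname{Im}z|>0$. For real $t$ we have $|1-tz|\geq y/r$. Each $\theta^j(1-tz)^{-1}$ is a polynomial in $(1-tz)^{-1}$ without constant term. So $|\tilde\Phi(z)|\ll(r/y)^N$ for some integer $N\geq1$, while $|\Phi(z)|\gg y/r^2$ by \eqref{imag}. As $|1-z^2/r^2|=2y/r$, we get
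$$
\big|(1-z^2/r^2)^{N+1}\varphi(z)\big|\ll r
$$
on the circle $|z|=r$, with a constant independent of $r$. By the maximum principle, $|\varphi(z)|\ll r$ for $|z|\leq r/2$. Thus $\varphi$ is a polynomial of degree at most $1$.

Finally, as $r\to\infty$, we have $\tilde\Phi(-r)\to0$ by dominated convergence, whereas $\Phi(-r)\geq1/(1+r)$. So $\varphi(-r)=o(r)$, and $\varphi$ is constant. Then $\rho(n)=\varphi$ for all $n\in\N$, and the lemma is proved. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{secT12}

\subsection{Proof of Theorem \ref{T1}}

Under the hypotheses of $(i)$, we have $\delta_p\geq0$ for every $p$, and Theorem \ref{T5} applies.

To prove $(ii)$, assume that each $q_k$ is $p$-integral for infinitely many primes. Theorem \ref{T4} gives $\vb=\vo$. Lemma \ref{Laxis}, applied to $q_k|_{\{k\}}$, gives $\Delta(t\un_k)\geq0$ for all $t\geq0$ and all $k$. Let $\vx\in[0,1[^d$ be a point where $\Delta$ is minimal. By Lemma \ref{Lmin}$(ii)$ and Proposition \ref{Prigid}, the quotient $F_\vx/F$ depends on none of the variables. Hence
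$$
\frac{\cQ(\vx+\vn)}{\cQ(\vn)}=\prod_{\vL\in\cC}\prod_{j=1}^{\fl{\vL\cdot\vx}}(\vL\cdot\vn+j)^{c_\vL}
$$
is constant on $\N^d$, and so is constant as a rational function of $\vn$.

Suppose that $\vx\in\cD$, and choose $\vL_0\in\cC$ with $\vL_0\cdot\vx$ maximal. The factor $\vL_0\cdot\vn+1$ occurs in the product. A factor $\vL\cdot\vn+j$ proportional to it has $\vL=j\vL_0$, so $j=1$ by maximality. The total exponent of this factor is therefore $c_{\vL_0}\neq0$, a contradiction. So $\Delta$ attains its minimum only outside $\cD$, where it vanishes. This means that $\Delta\geq1$ on $\cD$. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $w$ be any weight. If $q_w$ is $p$-integral for infinitely many primes, then Lemma \ref{Lmin}$(ii)$ gives
\begin{equation}\label{EZ}
E_{w,\vx}=0\quad\text{for all }\vx\in\cZ.
\end{equation}
Conversely, assume \eqref{EZ}. Then $\Delta(\vx)\geq1$ for every $\vx\in[0,1[^d$ with $E_{w,\vx}\neq0$. Since $\Delta\geq0$, formula \eqref{val} shows that Proposition \ref{Psuff} applies at every prime, so $q_w$ is integral. This proves $(c)$. With Proposition \ref{Prigid}, it also proves $(a)$.

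Now let $w$ be the characteristic function of $\{\vL\}$, let $\vx\in\cZ$, and write $F_\vx/F=\sum\phi_\vm\vz^\vm$. The constant term of $E_{w,\vx}$ is $\cQ(\vx)H_{\fl{\vL\cdot\vx}}$, which vanishes if and only if $\vL\cdot\vx<1$. In that case, the coefficient of $\vz^\vn$ in $E_{w,\vx}=G_{w,\vx}-(F_\vx/F)G_\vL$ is
$$
\sum_{\vm\leq\vn}\phi_\vm\cQ(\vn-\vm)\big(H_{\vL\cdot\vn}-H_{\vL\cdot(\vn-\vm)}\big).
$$
Only the $\vm$ with $\phi_\vm\neq0$ and $\vL\cdot\vm>0$ contribute. If there is none, then $E_{w,\vx}=0$. Otherwise, take for $\vn$ a minimal one. The coefficient is then $\phi_\vn H_{\vL\cdot\vn}\neq0$.

Thus $E_{w,\vx}=0$ if and only if $\vL\cdot\vx<1$ and $F_\vx/F$ is independent of every $z_j$ with $\vL^{(j)}\geq1$. In view of $(a)$, this proves $(b)$. \qed

\section{Proof of Theorem \ref{T3}}\label{secT3}

We assume \eqref{dom}. We need the following lemma, whose proof ends the section.

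\begin{lemme}\label{Lprop}
Let $k\in K\subset\{1,\dots,d\}$ and $\vx\in\R_+^d$. Assume that $\phi:=(F_\vx/F)|_K$ does not depend on $z_k$. Then $\vL\cdot\vx<1$ for every $\vL\in\cC$ with $\vL^{(k)}\geq1$, and $\phi$ does not depend on any $z_j$ with $j$ linked to $k$.
\end{lemme}

Suppose that $q_k$ is $p$-integral for infinitely many primes, and take $w=w_k$. By Theorem \ref{T4} and Lemma \ref{Laxis}, we have $\vb^{(k)}=0$ and $\Delta(t\un_k)\geq0$ for $t\geq0$. Let $K$ be the connected component of $k$ in the subgraph formed by the indices $i$ with $\vb^{(i)}=0$. Proposition \ref{Prigid} and repeated use of Lemma \ref{Lprop} give, for $\vx\in\R_+^d$,
\begin{equation}\label{claim}
E_{w,\vx}|_K=0\ \Longrightarrow\ \vL\cdot\vx<1\text{ for all $\vL\in\cC$ whose support meets $K$.}
\end{equation}

Suppose that $K\neq\{1,\dots,d\}$. By connectedness, some $j\notin K$ is linked to an element of $K$, and then $\vb^{(j)}\neq0$. We shall find $\vx$ with $\vx^{(j)}\geq1$ and $E_{w,\vx}|_K=0$, which contradicts \eqref{claim}.

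\begin{itemize}
\item \textit{Case $\vb^{(j)}>0$.} By Lemma \ref{Lmin}$(i)$, the series $T|_{K\cup\{j\}}$ does not depend on $z_j$. The coefficient of $z_j$ in the identity $G_k=TF$, restricted to $K\cup\{j\}$, then gives $E_{w,\un_j}|_K=0$.

\item \textit{Case $\vb^{(j)}<0$.} Let $\lambda$ be the minimum of $\Delta$ over the $\vy\in\R_+^d$ which are supported on $K\cup\{j\}$ and satisfy $\vy^{(j)}<N$. By \eqref{period}, it is attained at a point $\vx$ with $\vx^{(i)}<1$ for $i\in K$, and $\vx^{(j)}\geq1$ if $N$ is large. For $\vn$ supported on $K$, we apply Lemma \ref{Lrecord} at $\vx+\vn$. The condition $\Delta(\vx+\vn-\vm)=\lambda$ means that $\vm^{(j)}=0$. So the lemma says that the coefficient of $\vz^\vn$ in $E_{w,\vx}$ is zero.
\end{itemize}

Hence $K=\{1,\dots,d\}$ and $\vb=\vo$. By Lemma \ref{Lmin}$(ii)$ and \eqref{claim}, the function $\Delta$ attains its minimum on $[0,1[^d$ only outside $\cD$. So $\Delta\geq1$ on $\cD$, and Theorem \ref{T3} follows.

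\begin{proof}[Proof of Lemma \ref{Lprop}]
Let $\cC_k$ be the set of the $\vL\in\cC$ with $\vL^{(k)}\geq1$, and define $\rho_\vy$ by \eqref{defrho}. Up to a nonzero constant factor, $\rho_\vy$ depends only on the integers $\fl{\vL\cdot\vy}$ with $\vL\in\cC_k$.

We claim that $\rho_\vy$ is not constant if $\vL\cdot\vy\geq1$ for some $\vL\in\cC_k$. Let $M$ be the largest value of $\vL^{(k)}$ among these $\vL$. By \eqref{dom}, those with $\vL^{(k)}=M$ are terms of $e$. The only factors of \eqref{defrho} which vanish at $-1/M$ come from these vectors, so they have positive exponents. Hence $\rho_\vy(-1/M)=0\neq\rho_\vy(0)$, which proves the claim.

Write $\phi=\sum\phi_\vm\vz^\vm$, with $\vm$ supported on $K\setminus\{k\}$. The identity $F_\vx|_K=\phi\,F|_K$ gives
\begin{equation}\label{conv}
\rho_{\vx+\vm}=\sum_{\vm'\leq\vm}\phi_{\vm'}\rho_{\vm-\vm'},
\end{equation}
first on $\N$ and then identically. For $\vm=\vo$, it shows that $\rho_\vx$ is constant. So $\vL\cdot\vx<1$ for all $\vL\in\cC_k$, and $\rho_{\vx+\vm}$ is proportional to $\rho_\vm$ for every $\vm$.

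Suppose that some $\vm$ satisfies $\phi_\vm\neq0$ and $\vL\cdot\vm\geq1$ for some $\vL\in\cC_k$, and take it minimal. Then every term of \eqref{conv} with $\vm'\neq\vm$ is a constant multiple of $\rho_\vm$. The same must hold for the remaining term $\phi_\vm\rho_\vo=\phi_\vm$. So $\rho_\vm$ is constant, contrary to the claim. Hence $\phi$ involves no variable linked to $k$.
\end{proof}

\section{Two applications of Theorems \ref{T2} and \ref{T5}}\label{secEx}

\subsection{One integral coordinate out of two}

For the series \eqref{example} and $(x,y)\in[0,1[^2$, we have
$$
\Delta(x,y)=\fl{5x}+\fl{x+3y}-\fl{x+2y}.
$$
So $(x,y)\in\cZ$ if and only if $x<1/5$ and the last two integer parts have a common value $\lambda$. Let $B\in1+z\Z[[z]]$ be the solution of $B=1+zB^3$. The classical identity \cite[Section 5.4]{GKP}
$$
\sum_{n\geq0}\binom{r+3n}{n}z^n=\frac{B(z)^{r+1}}{3-2B(z)}
$$
shows that $F_{(x,y)}/F=B(z_2)^\lambda$ on $\cZ$. At $(0,1/2)$ we have $\lambda=1$. By Theorem \ref{T2}, the coordinate $q_1$ is integral, while $q_2$ is $p$-integral for only finitely many primes. The integral mirror-type maps are exactly the $q_{(l,0)}$ with $1\leq l\leq5$. The two indices are linked, so hypothesis \eqref{dom} cannot be dropped from Theorem \ref{T3}.

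\subsection{A nonempty set of exceptional primes}

Take $d=1$ and
$$
\cQ(n)=\frac{(6n)!\,(2n)!}{(4n)!\,n!^4}.
$$
Here $\cD=[1/6,1[$. The function $\Delta-\chi_\cD$ equals $-1$ on $J:=[1/4,1/3[$, is at least $1$ on $[1/2,1[$, and vanishes on the rest of $[0,1[$. By Delaygue's criterion, the canonical coordinate is not integral.

If $p\in\{2,3\}$, then $pJ\subset[1/2,1[$. So $\{n/p^\ell\}\in J$ implies $\ell\geq2$ and $\{n/p^{\ell-1}\}\in[1/2,1[$. Each term $-1$ of $\delta_p(n)$ is thus preceded by a positive term, and $\delta_p(n)\geq0$ for all $n$. On the other hand, $\delta_5(7)=-1$. For $p\geq7$, the interval $J$ contains a fraction $n/p$, and then $\delta_p(n)=-1$.

By Theorem \ref{T5}, the six mirror-type maps indexed by $\cE=\{1,\dots,6\}$ are all $p$-integral if and only if $p\in\{2,3\}$. In particular, the canonical coordinate is $2$-integral and $3$-integral.

\begin{thebibliography}{99}

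\bibitem{AS} A. Adolphson, S. Sperber, \textit{On the integrality of factorial ratios and mirror maps}, arXiv:1802.08348.

\bibitem{BCK} C. Berg, A. \c{C}etinkaya, D. Karp, \textit{Completely monotonic ratios of basic and ordinary gamma functions}, arXiv:2004.14075.

\bibitem{BS} S. Bleau, N. Sheridan, \textit{On the positivity and integrality of coefficients of mirror maps}, arXiv:2409.07601.

\bibitem{D1} E. Delaygue, \textit{Crit\`ere pour l'int\'egralit\'e des coefficients de Taylor des applications miroir}, J. Reine Angew. Math. \textbf{662} (2012), 205--252.

\bibitem{D2} E. Delaygue, \textit{Criterion for the integrality of the Taylor coefficients of mirror maps in several variables}, arXiv:1108.4352; Adv. Math. \textbf{234} (2013), 414--452. Numbering refers to the arXiv version.

\bibitem{DRR} E. Delaygue, T. Rivoal, J. Roques, \textit{On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps}, Mem. Amer. Math. Soc. \textbf{246} (2017); arXiv:1309.5902.

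\bibitem{Dwork} B. Dwork, \textit{On $p$-adic differential equations IV}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 295--316.

\bibitem{GKP} R. L. Graham, D. E. Knuth, O. Patashnik, \textit{Concrete Mathematics}, 2nd edition, Addison-Wesley, 1994.

\bibitem{KR} C. Krattenthaler, T. Rivoal, \textit{Multivariate $p$-adic formal congruences and integrality of Taylor coefficients of mirror maps}, arXiv:0804.3049v3.

\bibitem{Landau} E. Landau, \textit{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) \textbf{19} (1900), 344--362.

\bibitem{Roques} J. Roques, \textit{On generalized hypergeometric equations and mirror maps}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3153--3167.

\bibitem{Widder} D. V. Widder, \textit{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
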